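\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\W}{\mathcal W}
\newcommand{\PP}{\mathcal P}
\newcommand{\R}{\mathcal R}
\newcommand{\FF}{\mathbb F}
\newcommand{\vs}{\varsigma}
\newcommand{\ve}{\varepsilon}
\newcommand{\ups}{\upsilon}
\DeclareMathOperator{\sw}{sw}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\GL}{GL}
\newcommand{\sub}[1]{\par\medskip\noindent\textbf{#1.}\ }
\newenvironment{stmt}[1]{\par\medskip\noindent\textbf{#1.}\ \itshape}{\par\medskip}
\newenvironment{note}[1]{\par\medskip\noindent\textit{#1.}\ }{\par\medskip}

\title[Swan exponents and Adams operations]{Swan exponents and Adams operations\\ for local Galois representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

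\begin{abstract}
Let $F$ be a non-Archimedean local field of residual characteristic $2$, and let $\rho$ be a smooth complex representation of its Weil group. Henniart and Oi conjectured that the Swan exponents satisfy $\sw(\Sym^2\rho)-\sw(\wedge^2\rho)\le\sw(\rho)$. We prove this, and show that the two sides differ by at most $2\ups_F(2)\dim\rho$. Equality holds exactly when the non-trivial components of $\rho$ on wild inertia are symplectic and of Carayol type. We compute both exponents for an irreducible self-dual $\rho$ whose dimension is even and prime to $\sw(\rho)$. The method comes from the symmetry which Bushnell and Henniart found in the ramification of Carayol representations: one half of that symmetry survives, as a commutation property, in every wild representation. Finally, in arbitrary residual characteristic, we determine which Adams operations can increase the Swan exponent.
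\end{abstract}

\maketitle

\begin{center}\small
\begin{tabular}{l}
1. The length function\\
2. Conjugation and conductors\\
3. Commutation\\
4. Frobenius--Schur indicators\\
5. The case of equality\\
6. Higher Adams operations
\end{tabular}
\end{center}

\sub{1}
Let $F$ be a non-Archimedean local field whose residue field is finite of characteristic $p$. Write $\W_F$ for its Weil group, $\PP_F$ for the wild inertia subgroup and $\R_F(x)$, $x>0$, for the ramification subgroups in the upper numbering. Representations of these groups will be smooth, complex and of finite dimension. We study the quantity
\[
\delta(\rho)=\sw(\rho)-\sw(\Sym^2\rho)+\sw(\wedge^2\rho),
\]
where $\rho$ is a representation of $\W_F$ and $\sw$ is the Swan exponent.

The two squares are the adjoint representations of symplectic and orthogonal Langlands parameters, so their exponents enter the formal degrees of classical groups. For irreducible $\rho$, the sum $\sw(\rho\otimes\rho)$ of the two exponents is given by the conductor formula of Bushnell, Henniart and Kutzko \cite{BHK}. To separate them, one needs $\delta(\rho)$.

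\sub{2}
If $p$ is odd, then $\delta(\rho)=0$ \cite{AM}, \cite{HO}. For $p=2$, Henniart and Oi proved that
\[
0\le \sw(\Sym^2\rho)-\sw(\wedge^2\rho)\le 2\sw(\rho),
\]
and conjectured that the factor $2$ can be removed, that is, $\delta(\rho)\ge0$ (\cite{HO} Theorem 1.7, Conjecture 1.8). They verified the conjecture in dimension two, for irreducible representations induced from a character of a cyclic extension, and in some further special cases.

The obstacle is this. If $\rho$ is irreducible and wildly ramified, $\delta(\rho)$ is an integral, over $x$, of the Frobenius--Schur indicators of the components of $\rho\,|\,\R_F(x)$. Symplectic components contribute negatively, and must be compensated at other values of $x$. A mechanism relating different values of $x$ was found by Bushnell and Henniart \cite{BH2}. For a totally wild representation of Carayol type, they show that the Herbrand function is symmetric, and that the decomposition at each jump is mirrored at the reflected jump. We show that enough of this persists, for all representations, to supply the compensation.

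\sub{3}
Our first result settles the conjecture. Let $\ups_F$ be the normalized valuation of $F$, so that $\ups_F(2)=\infty$ if $F$ has characteristic $2$.

\begin{stmt}{Theorem 1}
Let $p=2$. Every non-zero representation $\rho$ of $\W_F$ satisfies
\[
\sw(\rho)-2\ups_F(2)\dim\rho\ \le\ \sw(\Sym^2\rho)-\sw(\wedge^2\rho)\ \le\ \sw(\rho). \tag{A}
\]
\end{stmt}

In characteristic zero, the lower bound is attained by the quadratic character attached to the square root of a prime element.

\begin{stmt}{Corollary}
If $p=2$ and $\rho$ is irreducible and self-dual of dimension $n$, then $\sw(\Sym^2\rho)\le \frac n2\sw(\rho)$.
\end{stmt}

\sub{4}
The representations of \cite{BH2} turn out to govern the case of equality. An irreducible representation $\alpha$ of $\PP_F$ has a Swan exponent $\sw(\alpha)$, which is a rational number with denominator prime to $p$ (1.1). Say that $\alpha$ is \emph{of Carayol type} if $\dim\alpha>1$ and $\sw(\alpha)$ is a $p$-adic unit. When $\alpha$ extends to $\W_F$, this is the notion used in \cite{BH2}.

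\begin{stmt}{Theorem 2}
Let $p=2$ and let $\rho$ be a representation of $\W_F$. Then $\delta(\rho)=0$ if and only if every non-trivial irreducible component of $\rho\,|\,\PP_F$ is symplectic and of Carayol type.
\end{stmt}

There is also an exact formula in the orthogonal case. Let $\rho$ be irreducible with slope $\vs_\rho=\sw(\rho)/\dim\rho>0$, and let $\ell_\rho(x)$ be the length of $\rho\,|\,\R_F(x)$. Define $c_\rho$, $0<c_\rho<\vs_\rho$, by
\[
\int_0^{c_\rho}\ell_\rho(x)\,dx=\int_{c_\rho}^{\vs_\rho}\ell_\rho(x)\,dx .
\]

\begin{stmt}{Theorem 3}
Let $p=2$. Let $\rho$ be an irreducible self-dual representation of $\W_F$, of even dimension $n$ and odd Swan exponent. Then
\[
\delta(\rho)=\begin{cases}0&\text{if $\rho$ is symplectic,}\\
2n\min\{\vs_\rho-c_\rho,\ \ups_F(2)\}&\text{if $\rho$ is orthogonal.}\end{cases} \tag{B}
\]
\end{stmt}

If $\rho\,|\,\PP_F$ is irreducible, $c_\rho$ can be read from a simple stratum attached to the corresponding cuspidal representation (5.4 Remark).

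\begin{stmt}{Corollary}
If, in Theorem 3, $\sw(\rho)$ is prime to $n$, then
\[
\sw(\Sym^2\rho)=\tfrac n2\sw(\rho)-\tfrac12\delta(\rho),\qquad
\sw(\wedge^2\rho)=\big(\tfrac n2-1\big)\sw(\rho)+\tfrac12\delta(\rho),
\]
with $\delta(\rho)$ given by \textup{(B)}.
\end{stmt}

This is the case left open by Corollaries 1.4 ($p$ odd) and 1.6 ($p=2$, $n$ odd) of \cite{HO}.

\sub{5}
For an integer $r\ge1$, let $\rho^{(r)}$ be the virtual representation with character $g\mapsto\tr\rho(g^r)$. Thus $\rho\mapsto\rho^{(r)}$ is the $r$-th Adams operation, and $\rho^{(2)}=\Sym^2\rho-\wedge^2\rho$. The inequality $\sw(\rho^{(r)})\le\sw(\rho)$ is obvious in dimension one, and Theorem 1 might suggest that it always holds. It does not.

\begin{stmt}{Theorem 4}
Let $F$ have arbitrary residual characteristic $p$, and let $r\ge1$. The inequality $\sw(\rho^{(r)})\le\sw(\rho)$ holds for all representations $\rho$ of $\W_F$ if and only if either $p\nmid r$, or $p=2$ and $4\nmid r$.
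\end{stmt}

\sub{6}
The paper is arranged as follows. Section 1 reduces matters to an irreducible representation $\sigma$ of a totally wildly ramified Galois group $G$. We re-index the ramification groups of $G$ by the integral of the length function of $\sigma$. This gives a filtration $G(u)$ on which $\sigma$ becomes trivial just after a point $u=m$. The new index is unchanged on descending from $\sigma$ to a representation $\tau$ that induces it at the first jump.

Section 2 compares $\tau$ with its Galois conjugates, by way of the Langlands correspondence and the conductor formula. The descent, and the idea of making this comparison, are taken from section 3 of \cite{BH2}. The identities used there are special to the Carayol case, and we replace them by an inequality valid in general. The outcome, in section 3, is that
\[
\sigma(G(u))\text{ commutes with }\sigma(G(v))\quad\text{whenever}\quad u+v>m. \tag{C}
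\]

In section 4, (C) shows that a self-dual component at $u$ forces real characters beyond $m-u$. Theorem 1 follows. Section 5 proves Theorems 2 and 3. Section 6 constructs the counter-examples needed for Theorem 4, using Artin--Schreier theory, and ends with some comments on earlier work.

\section*{Background and notation}

We write $\mathfrak o_F$ for the valuation ring, $\mathfrak p_F$ for its maximal ideal and $U_F^i=1+\mathfrak p_F^i$. The contragredient of $\rho$ is $\check\rho$. Characters of $\W_F$ are identified with characters of $F^\times$. The Swan exponent of a virtual representation $\rho$ of $\W_F$ or $\PP_F$ is
\[
\sw(\rho)=\sw_F(\rho)=\int_0^\infty\big(\dim\rho-\langle\rho,1\rangle_{\R_F(x)}\big)\,dx, \tag{D}
\]
where $\langle\rho,1\rangle_R$ is the multiplicity of the trivial character in $\rho\,|\,R$. In particular, $\delta=\delta_F$ is defined on representations of $\PP_F$. It is additive and invariant under conjugation by $\W_F$.

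We use the following standard facts, for which the general reference is \cite{S1}.
\begin{enumerate}
\item If $T/F$ is finite and tame, with ramification index $e$, then $\PP_T=\PP_F$ and $\R_T(ex)=\R_F(x)$. So $\sw_T=e\sw_F$.
\item If $K/F$ is separable and totally ramified, then $\sw(\Ind_{K/F}\tau)=\sw(\tau)+w_{K/F}\dim\tau$, where $w_{K/F}=\sw(\Ind_{K/F}1)$.
\item Let $G=\Gal(N/F)$, with $N/F$ finite and totally wildly ramified. Let $G^x$ be the image of $\R_F(x)$ and $G^{x+}=\bigcup_{y>x}G^y$. The filtration $G^x$ is left continuous, $G^x=G$ for small $x$, and $G^x/G^{x+}$ is an elementary abelian central subgroup of $G/G^{x+}$.
\item Let $K/F$ be a cyclic sub-extension of $N/F$ of degree $p$, and $H=\Gal(N/K)$. The ramification jump $a$ of $K/F$ is an integer, $w_{K/F}=(p-1)a$, and $\Gal(K/F)$ acts trivially on $K^\times/U^a_K$. One has $H\cap G^x=H^{\psi(x)}$, where $\psi(x)=\psi_{K/F}(x)=\max\{x,a+p(x-a)\}$. If $p=2$, then $a\le2\ups_F(2)$, and $a$ is odd unless $a=2\ups_F(2)$.
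\end{enumerate}

\section{The length function}

In sections 1--3, the prime $p$ is arbitrary.

\sub{1.1}
Say that $\sigma$ is \emph{purely wild} over $F$ if it is a non-trivial irreducible representation of a group $G=\Gal(N/F)$, where $N/F$ is finite, Galois and totally wildly ramified. The group $G$ is then a $p$-group and a quotient of $\PP_F$. As in \cite{HO}, such representations are all we need to consider.

\begin{stmt}{Lemma}
Let $\alpha$ be a non-trivial irreducible representation of $\PP_F$. There is a finite tame extension $T/F$, and a purely wild representation $\sigma$ over $T$, such that $\alpha=\sigma\,|\,\PP_F$. If $e=e(T|F)$, then
\[
\sw_F(\alpha)=\sw_T(\sigma)/e,\qquad \delta_F(\alpha)=\delta_T(\sigma)/e .
\]
\end{stmt}

\begin{proof}
The kernel of $\alpha$ contains $\PP_F\cap\W_N$, for some finite Galois extension $N/F$. Let $T/F$ be the maximal tame sub-extension of $N/F$. Then $\PP_F/(\PP_F\cap\W_N)=\Gal(N/T)$, and we view $\alpha$ as a representation $\sigma$ of this group.
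\end{proof}

\sub{1.2}
Let $\sigma$ be a purely wild representation of $G=\Gal(N/F)$, of dimension $n$. Let $\vs=\vs_\sigma$ be the largest $x$ for which $\sigma(G^x)\ne1$. Since $G^x$ is normal in $G$, the irreducible components of $\sigma\,|\,G^x$ are $G$-conjugate and have a common multiplicity. None is trivial if $x\le\vs$, so $\sw(\sigma)=n\vs$.

\begin{note}{Definition}
Let $\ell_\sigma(x)$ be the length of $\sigma\,|\,G^x$. Set
\[
h_\sigma(x)=\int_0^x\ell_\sigma(y)\,dy,\qquad m=m_\sigma=h_\sigma(\vs_\sigma).
\]
For $u>0$, put $G(u)=G^x$, where $h_\sigma(x)=u$.
\end{note}

The filtration $G(u)$ depends on $\sigma$. It is left continuous, with finitely many discontinuities. For any step function $f$,
\[
\int_0^{\vs}\ell_\sigma(x)f(h_\sigma(x))\,dx=\int_0^mf(u)\,du. \tag{1.2.1}
\]

\sub{1.3}
Suppose $n>1$. The \emph{first jump} of $\sigma$ is the largest number $a$ such that $\sigma\,|\,G^a$ is irreducible. As $\sigma(G^\vs)$ is abelian, we have $0<a<\vs$, and hence $a=h_\sigma(a)<m$. The next lemma is a form of \cite{BH1} 8.3 Theorem. We include a proof for convenience.

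\begin{stmt}{Lemma}
There is a normal subgroup $H$ of index $p$ in $G$, containing $G^{a+}$ but not $G^a$, and a representation $\tau$ of $H$ such that $\sigma=\Ind_H^G\tau$.
\end{stmt}

\begin{proof}
We show that $\sigma$ is induced from a proper subgroup containing $B=G^{a+}$. If $\sigma\,|\,B$ is not isotypic, this is Clifford theory. Otherwise, $A=\End_B(\sigma)$ is a full matrix algebra, $A\ne\mathbb C$, and $G$ acts on $A$ with fixed algebra $\mathbb C$. The image of $G$ in $\operatorname{Aut}A$ is a non-trivial $p$-group. Take a central element of order $p$ in it. This is conjugation by a non-scalar $y\in A^\times$ with $y^p$ scalar. Each $\sigma(g)y\sigma(g)^{-1}$ is a scalar multiple of $y$, so $G$ permutes the eigenspaces of $y$. It does so transitively, and each of them is $B$-stable. The assertion follows.

Let $H$ be a maximal subgroup of $G$ containing the inducing subgroup. It is normal of index $p$. It does not contain $G^a$, since $\sigma\,|\,H$ is reducible.
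\end{proof}

Let $K$ be the fixed field of $H$. Thus $K/F$ is cyclic of degree $p$ with jump $a$, and $\tau$ is purely wild over $K$. The notation $H(u)$ will refer to the filtration defined by $\tau$.

\begin{stmt}{Proposition}
\begin{enumerate}
\item The restriction $\tau\,|\,H^a$ is irreducible, and $H(a)=H^a$ has index $p$ in $G^a$.
\item We have $\vs_\tau=\psi_{K/F}(\vs_\sigma)>a$ and $m_\tau=m_\sigma$.
\item If $u>a$, then $H(u)=G(u)$.
\end{enumerate}
\end{stmt}

\begin{proof}
Since $G=HG^a$, the irreducible representation $\sigma\,|\,G^a$ is induced by the restriction of $\tau$ to $H\cap G^a=H^a$. This gives (1), and shows that $h_\sigma(x)=h_\tau(x)=x$ for $x\le a$.

Write $\psi=\psi_{K/F}$. If $x>a$, then $G^x=H^{\psi(x)}$, and $\sigma\,|\,G^x$ is the sum of $p$ conjugates of $\tau\,|\,G^x$. So $\vs_\tau=\psi(\vs_\sigma)$ and $\ell_\sigma(x)=p\,\ell_\tau(\psi(x))$. Integrating, we get $h_\sigma=h_\tau\circ\psi$, whence (2) and (3).
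\end{proof}

\section{Conjugation and conductors}

We estimate how far a representation is moved by a wildly ramified automorphism of the base field. This is easy to see for simple characters, so we pass to the general linear group.

\sub{2.1}
Let $K$ be a non-Archimedean local field, and let $\tau$ be an irreducible representation of $\W_K$ of dimension $d$ and slope $\vs=\sw(\tau)/d>0$. The Langlands correspondence \cite{HT}, \cite{H2}, \cite{LRS} attaches to $\tau$ a cuspidal representation $\pi$ of $\GL_d(K)$. Because it is characterized by local factors of pairs \cite{H1}, the correspondence commutes with continuous automorphisms of $K$.

By \cite{BK}, $\pi$ contains a simple character $\theta$ attached to a simple stratum $[\mathfrak a,k,0,\beta]$ in $\mathrm M_d(K)$. Here $\mathfrak a$ is a hereditary order, with radical $\mathfrak P$ and period $e_{\mathfrak a}$, and $k/e_{\mathfrak a}=\vs$. Put $U^i_{\mathfrak a}=1+\mathfrak P^i$. The character $\theta$ is defined on a subgroup $H^1(\beta,\mathfrak a)$ of $U^1_{\mathfrak a}$, and its kernel contains $U_{\mathfrak a}^{1+k}$. One sets $H^i(\beta,\mathfrak a)=H^1(\beta,\mathfrak a)\cap U^i_{\mathfrak a}$.

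We need the conductor formula of \cite{BHK}, in the form given in \cite{BH1}. It involves the endo-class $\varTheta$ of $\theta$, its structure function $\varPhi_\varTheta$, and the ultrametric $\mathbb A$ on endo-classes. Only the following properties will be used.
\begin{enumerate}
\item[(a)] The function $\varPhi_\varTheta(x)$, $x\ge0$, is continuous and piecewise linear, with $\varPhi_\varTheta(\vs)=\vs$. Each of its slopes is the reciprocal of the degree over $K$ of a subfield of $\mathrm M_d(K)$, and so is at least $1/d$ (\cite{BH1} 4.4).
\item[(b)] Let $\theta'$ be a simple character, of endo-class $\varTheta'$, attached to a simple stratum $[\mathfrak a,k,0,\beta']$. If $0\le l<k$ and the restrictions $\theta\,|\,H^{1+l}(\beta,\mathfrak a)$, $\theta'\,|\,H^{1+l}(\beta',\mathfrak a)$ intertwine in $\GL_d(K)$, then $\mathbb A(\varTheta,\varTheta')\le l/e_{\mathfrak a}$ (\cite{BH1} 5.1).
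\item[(c)] If $\tau'$ is another irreducible representation of $\W_K$ of dimension $d$, giving the endo-class $\varTheta'$, then $\sw(\check\tau\otimes\tau')=d^2\,\varPhi_\varTheta(\mathbb A(\varTheta,\varTheta'))$ (\cite{BH1} Introduction, (3) and Proposition B).
\end{enumerate}
From (a), we have
\[
\varPhi_\varTheta(x)\le\vs-(\vs-x)/d,\qquad 0\le x\le\vs. \tag{2.1.1}
\]

\sub{2.2}
Let $K/F$ be cyclic and totally ramified of degree $p$, with jump $a$.

\begin{stmt}{Proposition}
Let $\tau$ be an irreducible representation of $\W_K$, of dimension $d$ and slope $\vs\ge a$. If $\gamma\in\Gal(K/F)$, then
\[
\sw(\check\tau\otimes\tau^\gamma)\le d\,(\sw(\tau)-a).
\]
\end{stmt}

\begin{proof}
Use the notation of 2.1, with $e=e_{\mathfrak a}$. Conjugating $\theta$, we may assume that $\mathfrak a$ is a standard order, so each $\mathfrak P^i$ is defined by lower bounds on the valuations of matrix entries. Let $\gamma$ act on matrices entry by entry. Since $\gamma(x)-x\in x\mathfrak p_K^a$ for all $x\in K$, we have $\gamma(X)-X\in\mathfrak P^{i+ea}$ for all $X\in\mathfrak P^i$. So, with $l=k-ea\ge0$,
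\[
g^{-1}\gamma(g)\in U^{1+k}_{\mathfrak a},\qquad g\in U_{\mathfrak a}^{1+l}.
\]
It follows that $\gamma$ stabilizes $H^{1+l}(\beta,\mathfrak a)$ and that $\theta\circ\gamma$ agrees with $\theta$ on this group.

The representation $\pi\circ\gamma$ corresponds to $\tau^\gamma$ and contains $\theta\circ\gamma$. By transport of structure, $\theta\circ\gamma$ is a simple character attached to a stratum $[\mathfrak a,k,0,\beta']$. (The element $\beta'$ is $\gamma^{-1}(\beta)$, multiplied by a unit of $K$ to allow for the change of additive character.) Its endo-class $\varTheta'$ therefore satisfies $\mathbb A(\varTheta,\varTheta')\le l/e=\vs-a$, by (b). Now (c) and (2.1.1) give $\sw(\check\tau\otimes\tau^\gamma)\le d^2(\vs-a/d)$.
\end{proof}

\begin{stmt}{Corollary}
If $y>\vs-a/d$, the restrictions of $\tau$ and $\tau^\gamma$ to $\R_K(y)$ have a common irreducible component.
\end{stmt}

\begin{proof}
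Otherwise, $\check\tau\otimes\tau^\gamma$ has no $\R_K(x)$-fixed vector for $x\le y$, and (D) gives $\sw(\check\tau\otimes\tau^\gamma)\ge d^2y$.
\end{proof}

\begin{note}{Remark}
When $\gamma\ne1$ and $\tau$ arises as in 1.3 from a representation of Carayol type, the proposition holds with equality: see \cite{BH2} 3.5 Lemma 2.
\end{note}

\section{Commutation}

Throughout this section, $\sigma$ is a purely wild representation of $G=\Gal(N/F)$, of dimension $n$, and $m=m_\sigma$.

\sub{3.1}
We prove the property (C) of the introduction.

\begin{stmt}{Theorem}
\begin{enumerate}
\item If $u,v>0$ and $u+v>m$, then every element of $\sigma(G(u))$ commutes with every element of $\sigma(G(v))$.
\item If $n>1$, the first jump $a$ of $\sigma$ satisfies $a\le m/2$.
\end{enumerate}
\end{stmt}

\begin{proof}
We use induction on $n$, the case $n=1$ being trivial. Let $n>1$, take $H$, $K$, $\tau$ as in 1.3, and put $d=\dim\tau$. Recall that $m_\tau=m>a$. Each group $H(v)$ is normal in $G$. We first show that
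\[
\sigma(H(v))\text{ consists of scalars, for all }v>m-a. \tag{3.1.1}
\]
For such $v$, the inductive hypothesis says that $\tau(H(v))$ commutes with $\tau(H(a))$. Since $\tau$ is irreducible on $H(a)$, the group $H(v)$ acts in $\tau$ through a single character. Thus $\ell_\tau(y)=d$ whenever $h_\tau(y)>m-a$. As $h_\tau(\vs_\tau)=m$, it follows that
\[
h_\tau^{-1}(m-a)=\vs_\tau-a/d .
\]
Consequently $H(v)=H^y$, for some $y>\vs_\tau-a/d$. This group also acts through a single character in each conjugate $\tau^\gamma$, $\gamma\in\Gal(K/F)$. By 2.2 Corollary, these characters coincide. Since $\sigma\,|\,H=\bigoplus_\gamma\tau^\gamma$, we have (3.1.1).

If $a>m-a$, then (3.1.1) shows that $\sigma(H^a)$ consists of scalars. As $H^a$ has index $p$ in $G^a$, the group $\sigma(G^a)$ is then abelian. This is impossible, because $\sigma\,|\,G^a$ is irreducible and $n>1$. We have proved (2).

In (1), we may assume $u\le v$. If $u\le a$, then $v>m-a\ge a$. So $G(v)=H(v)$, and (3.1.1) applies. If $u>a$, then $G(u)=H(u)$ and $G(v)=H(v)$. By induction, the commutator group $[G(u),G(v)]$ lies in the kernel of $\tau$. Being normal in $G$, it lies in the kernel of $\sigma$.
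\end{proof}

\sub{3.2}
The upper half of the filtration is now accessible to class field theory.

\begin{stmt}{Corollary}
There is a subgroup $M=\Gal(N/E)$ of index $n$ in $G$, and a character $\chi$ of $M$, such that $\sigma=\Ind_M^G\chi$, $\sw_E(\chi)=m$, and
\[
G(u)=M^u,\qquad u>m/2 .
\]
For $u>m/2$, the representation $\sigma\,|\,G(u)$ is a sum of $G$-conjugates of $\chi\,|\,M^u$.
\end{stmt}

\begin{proof}
If $n=1$, take $M=G$. Otherwise, take the pair $(M,\chi)$ given inductively by $\tau$. Since $a\le m/2$, we have $G(u)=H(u)=M^u$ for $u>m/2$. The last assertion holds because $G(u)$ is normal in $G$.
\end{proof}

Define $c_\sigma$ by $h_\sigma(c_\sigma)=m/2$; this agrees with the notation of the introduction. The corollary gives $\ell_\sigma(x)=n$ for $x>c_\sigma$, so
\[
m/2=n(\vs_\sigma-c_\sigma). \tag{3.2.1}
\]

\sub{3.3}
Let $0<u<m/2$, and suppose that $m-u$ is not a discontinuity of the filtration. Then $G(m-u)=G(v)$ for some $v>m-u$. By 3.1 Theorem, the subgroup $G(m-u)$ of $G(u)$ acts on each irreducible component $\lambda$ of $\sigma\,|\,G(u)$ through a character $\xi_\lambda$.

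The next result is essentially \cite{BH2} 9.2 Complement 1. We derive it in our present indexing.

\begin{stmt}{Proposition}
Suppose that $\sigma$ is of Carayol type. For all but finitely many $u$, $0<u<m/2$, the representation $\sigma\,|\,G(u)$ is multiplicity-free and the map $\lambda\mapsto\xi_\lambda$ is injective.
\end{stmt}

\begin{proof}
For $0<u\le m$, let $\sigma\,|\,G(u)$ have $\kappa(u)$ distinct components, each of dimension $f(u)$ and multiplicity $\mu(u)$. Thus $n=\kappa\mu f$, the length is $\kappa\mu$, and the commuting algebra has dimension $\kappa\mu^2$. By (D) and (1.2.1),
\[
\sw(\sigma)=\int_0^mf(u)\,du,\qquad \sw(\check\sigma\otimes\sigma)=n\sw(\sigma)-\int_0^m\mu(u)\,du .
\]
As $\sigma$ is of Carayol type, $\sw(\check\sigma\otimes\sigma)=(n-1)\sw(\sigma)$ (\cite{BH2} (2.4.2)). So $\mu-f$ has integral zero over $(0,m)$.

Take $u<m/2$ as before the proposition, and put $\bar u=m-u$. Every component of $\sigma\,|\,G(\bar u)$ is of the form $\xi_\lambda$. So $f(\bar u)=1$ and $\kappa(\bar u)\le\kappa(u)$, whence $\mu(\bar u)\ge\mu(u)f(u)$. Therefore
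\[
\mu(u)-f(u)+\mu(\bar u)-f(\bar u)\ \ge\ (\mu(u)-1)(f(u)+1)\ \ge\ 0 .
\]
The left hand side is a step function with integral zero over $(0,m/2)$. So, outside a finite set, both inequalities are equalities. That is, $\mu(u)=1$ and $\kappa(\bar u)=\kappa(u)$.
\end{proof}

\section{Frobenius--Schur indicators}

In this section and the next, $p=2$. We keep the notation $\sigma$, $G$, $n$, $m$ of section 3.

\sub{4.1}
If $\lambda$ is an irreducible representation of a finite group, its Frobenius--Schur indicator $\langle\lambda^{(2)},1\rangle$ is $1$, $-1$ or $0$, according as $\lambda$ is orthogonal, symplectic or not self-dual. Let $\ve(u)=\ve_\sigma(u)$ be the common indicator of the components of $\sigma\,|\,G(u)$. It is a left continuous step function.

\begin{stmt}{Lemma}
We have $\delta(\sigma)=\int_0^m\ve(u)\,du$.
\end{stmt}

\begin{proof}
By (D), $\delta(\sigma)=\sw(\sigma)-\sw(\sigma^{(2)})$ is the integral of $\langle\sigma^{(2)},1\rangle_{G^x}-\langle\sigma,1\rangle_{G^x}$. This vanishes for $x>\vs$, and equals $\ell_\sigma(x)\ve(h_\sigma(x))$ for $x\le\vs$. Apply (1.2.1).
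\end{proof}

\sub{4.2}
We determine $\ve$ outside an initial interval. Set
\[
t=t_\sigma=\min\{m/2,\ n\ups_F(2)\}. \tag{4.2.1}
\]

\begin{stmt}{Proposition}
We have $\ve(u)=0$ for $t<u\le m-t$, and $\ve(u)=1$ for $m-t<u\le m$. Consequently,
\[
\delta(\sigma)=\int_0^t\big(1+\ve(u)\big)\,du. \tag{4.2.2}
\]
\end{stmt}

\begin{proof}
Take $E$ and $\chi$ as in 3.2 Corollary. For $u>m/2$, we have $\ve(u)=1$ if $u>\sw(\chi^2)$, and $\ve(u)=0$ otherwise. Put $e=\ups_E(2)=n\ups_F(2)$. Squaring maps $U_E^i$ into $U_E^{\min(2i,i+e)}$, and maps it onto $U_E^{i+e}$ if $i>e$ (cf.\ \cite{HO} 3.1).

If $m\le2e$, it follows that $\sw(\chi^2)\le m/2$. In this case $t=m/2$, and there is no more to prove.

If $m>2e$, then $t=e$ and $\sw(\chi^2)=m-t$. This gives the result for $u>m/2$, and in particular $\ve(m-t)=0$. Let $t<u\le m/2$, and let $\lambda$ be a component of $\sigma\,|\,G(u)$. Since $u+(m-t)>m$, 3.1 Theorem shows that the subgroup $G(m-t)$ of $G(u)$ acts on $\lambda$ through a character. If $\lambda$ were self-dual, this character would be real, giving $\ve(m-t)=1$. Hence $\ve(u)=0$.
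\end{proof}

\sub{4.3}
We prove Theorem 1. By (4.2.2),
\[
0\le\delta(\sigma)\le2t\le2\ups_F(2)\dim\sigma .
\]
This holds over any base field. By 1.1 Lemma and the relation $\ups_T(2)=e(T|F)\ups_F(2)$, we get $0\le\delta(\alpha)\le2\ups_F(2)\dim\alpha$ for every non-trivial irreducible representation $\alpha$ of $\PP_F$. The trivial character has $\delta=0$. Summing over the components of $\rho\,|\,\PP_F$, we obtain (A). \qed

\medskip
In the corollary to Theorem 1, we may assume $\sw(\rho)>0$. Then 2.1(c) and (2.1.1), with $x=0$, give
\[
\sw(\Sym^2\rho)+\sw(\wedge^2\rho)=\sw(\check\rho\otimes\rho)\le(n-1)\sw(\rho).
\]
Adding the upper bound in (A), we get the result. \qed

\section{The case of equality}

We continue with a purely wild representation $\sigma$ and $p=2$. Thus $\sigma$ is of Carayol type if $n>1$ and $\sw(\sigma)$ is odd.

\sub{5.1}
In the Carayol case, the reflection $u\mapsto m-u$ determines $\ve$ on the remaining interval.

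\begin{stmt}{Proposition}
Let $\sigma$ be self-dual and of Carayol type, with indicator $\ve_0=\pm1$. Then $\delta(\sigma)=(1+\ve_0)\,t_\sigma$.
\end{stmt}

\begin{proof}
Let $u<m/2$ satisfy the conclusion of 3.3 Proposition, and let $\lambda$ be a component of $\sigma\,|\,G(u)$. Then $\check\lambda$ is also a component, and $\xi_{\check\lambda}=\xi_\lambda^{-1}$. So $\lambda$ is self-dual if and only if $\xi_\lambda$ is real. Suppose this holds. As $\lambda$ has multiplicity one, the invariant bilinear form of $\sigma$ is nondegenerate on $\lambda$, and so $\lambda$ has indicator $\ve_0$. In all cases, therefore,
\[
\ve(u)=\ve_0\,\ve(m-u).
\]
By 4.2 Proposition, $\ve(u)=\ve_0$ for almost all $u<t$, and we apply (4.2.2).
\end{proof}

\sub{5.2}
For the converse, we isolate a condition that is preserved by the descent of 1.3.

\begin{stmt}{Proposition}
If $\ve_\sigma(t_\sigma)=-1$, then $\sigma$ is of Carayol type.
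\end{stmt}

\begin{proof}
The hypothesis implies that $n$ is even. We show that $\sw(\sigma)$ is odd, by induction on $n$. Take $a$, $H$, $K$, $\tau$ as in 1.3, so that
\[
\sw(\sigma)=\sw(\tau)+a\dim\tau. \tag{5.2.1}
\]
Since $m_\tau=m$ and $\ups_K(2)\dim\tau=n\ups_F(2)$, we have $t_\tau=t$. If $a<t$, then $H(t)=G(t)$ and $\ve_\tau(t)=-1$. By induction, $\sw(\tau)$ is odd and $\dim\tau$ is even, and (5.2.1) gives the result.

Suppose $a\ge t$. The representation $\sigma\,|\,G^t$ is then irreducible and symplectic. The same holds for $\sigma\,|\,G^a$, so $\ve(a)=-1$. As $a\le m/2\le m-t$, 4.2 Proposition forces $a=t$. There are two cases.

\emph{Case 1: $a=m/2$.} By 3.1 Theorem, $\sigma(G^{a+})$ consists of scalars. Hence $2a=m=a+n(\vs-a)$, that is, $\sw(\sigma)=(n+1)a$. We have to show that $a$ is odd.

The group $G^a$ acts on $\check\sigma\otimes\sigma$ through its abelian quotient $G^a/G^{a+}$. By Schur's Lemma, each eigenspace has dimension one. Each is $G$-stable, because $G^a/G^{a+}$ is central in $G/G^{a+}$. So $\check\sigma\otimes\sigma$ is a sum of $n^2$ characters of $G$, with distinct restrictions to $G^a$. These characters form the group $D=\{\eta:\eta\otimes\sigma\cong\sigma\}$. As $D$ embeds in the dual of $G^a/G^{a+}$, it has exponent $2$. Viewed as characters of $F^\times$, its $n^2\ge4$ elements have distinct restrictions to $U^a_F$.

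If $a$ were even, we would have $a=2\ups_F(2)$ and $U^a_F=1+4\mathfrak o_F$. Every element of $1+4\mathfrak p_F$ is a square, and $(1+2x)^2=1+4(x+x^2)$. The elements of $U^a_F$ that are squares in $F$ would thus form a subgroup of index at most $2$. This contradicts the preceding paragraph, so $a$ is odd.

\emph{Case 2: $a=n\ups_F(2)<m/2$.} Since $a\le2\ups_F(2)$, we have $n=2$ and $a$ is even. Here $\tau$ is a character of $K^\times$, with $\sw(\tau)=m>2a$. By (5.2.1), we have to show that $m$ is odd.

Let $\omega$ be the quadratic character attached to $K/F$. The character $\det\sigma=\omega\cdot(\tau\,|\,F^\times)$ is trivial on $G^a$, since $\sigma\,|\,G^a$ is symplectic. Therefore $\sw(\tau\,|\,F^\times)=a$. If $m$ were even, $U_F^{m/2}$ would map onto $U_K^m/U_K^{m+1}$, giving $\sw(\tau\,|\,F^\times)\ge m/2>a$. So $m$ is odd.
\end{proof}

\sub{5.3}
We prove Theorem 2. If $\sigma$ is symplectic of Carayol type, then $\delta(\sigma)=0$ by 5.1 Proposition. Conversely, let $\delta(\sigma)=0$. By (4.2.2) and left continuity, $\ve(u)=-1$ for $0<u\le t$. Taking $u$ small, we see that $\sigma$ is symplectic. Taking $u=t$, we see from 5.2 Proposition that it is of Carayol type.

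In 1.1 Lemma, the index $e$ is odd, so $\alpha$ is of Carayol type if and only if $\sigma$ is. The criterion therefore holds for non-trivial irreducible representations $\alpha$ of $\PP_F$. As $\delta(\rho)$ is a sum of non-negative terms $\delta(\alpha)$, the theorem follows. \qed

\sub{5.4}
We prove Theorem 3. The components of $\rho\,|\,\PP_F$ are $\W_F$-conjugate and have a common multiplicity. Let $s$ be the length of this restriction and $\alpha$ a component. Since $\sw(\rho)=s\sw(\alpha)$ is odd and $\sw(\alpha)$ is $2$-integral, $s$ is odd and $\sw(\alpha)$ is a $2$-adic unit. Also $\dim\alpha=n/s$ is even. So $\alpha$ is of Carayol type.

The number of distinct components is odd, and duality permutes them. We may therefore take $\alpha$ to be self-dual. The invariant form of $\rho$ is nondegenerate on the isotypic space $\alpha\otimes Y$, where it is the tensor product of the form of $\alpha$ with a nondegenerate form on $Y$. The latter is symmetric or alternating and $\dim Y$ is odd, so it is symmetric. Hence $\alpha$ and $\rho$ have the same sign $\ve_0$.

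Take $T$, $e$, $\sigma$ for $\alpha$ as in 1.1 Lemma. We have $\ell_\rho(x)=s\,\ell_\sigma(ex)$, whence $\vs_\sigma=e\vs_\rho$ and $c_\sigma=ec_\rho$. By 5.1 Proposition, (4.2.1) and (3.2.1),
\[
\delta(\rho)=\frac se\,(1+\ve_0)\,t_\sigma=(1+\ve_0)\,n\min\{\vs_\rho-c_\rho,\ \ups_F(2)\},
\]
as required. \qed

\medskip
If $\sw(\rho)$ is prime to $n$, then $\sw(\rho\otimes\rho)=\sw(\check\rho\otimes\rho)=(n-1)\sw(\rho)$, by \cite{BHK} 6.5 Theorem (see also \cite{HO} 2.2). The corollary to Theorem 3 follows. \qed

\begin{note}{Remark}
Suppose that $\rho\,|\,\PP_F$ is irreducible, and let $\Psi$ be the Herbrand function attached to $\rho$ in \cite{BH2}. On $(0,\vs_\rho)$, its derivative is $n^{-1}\dim\End_{\R_F(x)}(\rho)$. By 3.3 Proposition, this equals $\ell_\rho(x)/n$ for almost all $x<c_\rho$. So $c_\rho+\Psi(c_\rho)=\vs_\rho$: the point $c_\rho$ is where the graph of $\Psi$ meets its axis of symmetry. Theorem 2 of \cite{BH2} then shows that $c_\rho$ is the solution of
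\[
nc+\psi_{F[\beta]/F}(c)=\sw(\rho),
\]
where $[\mathfrak a,\sw(\rho),0,\beta]$ is a simple stratum to which the simple character attached to $\rho$ conforms, in the sense of \cite{BH2} 7.1. Formula (B) is thereby explicit in terms of the cuspidal representation.
\end{note}

\section{Higher Adams operations}

We return to an arbitrary prime $p$, and prove Theorem 4.

\sub{6.1}
Write $r=qr'$, where $q$ is a power of $p$ and $p\nmid r'$. The map $g\mapsto g^{r'}$ permutes the elements of any finite $p$-group, so (D) gives $\sw(\rho^{(r)})=\sw(\rho^{(q)})$. The inequality of Theorem 4 is thus trivial for $q=1$, and is given by Theorem 1 for $q=2$. It remains to prove:

\begin{stmt}{Proposition}
Let $q>2$ be a power of $p$. There is a representation $\rho$ of $\W_F$ such that $\sw(\rho^{(q)})>\sw(\rho)$.
\end{stmt}

We first find such a representation over some local field of characteristic $p$. The case $q=p$ is treated in 6.3, and the case $q\ge p^2$ in 6.4.

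\sub{6.2}
Let $\Bbbk$ be a finite field of characteristic $p$, and $K=\Bbbk((z^{-1}))$. An additive subgroup $V$ of $\Bbbk$ acts on $K$ by $z\mapsto z+v$. Let $L$ be the fixed field, so that $K/L$ is totally ramified with Galois group $V$.

For a subgroup $C$ of $V$ of order $p$, let $K_C$ be its fixed field. If $\eta$ is a character of $\W_K$, let $\eta_C$ be the character of $\W_{K_C}$ obtained by composing with the transfer. Thus $\eta_C(g)=\eta(g^p)$ for $g\notin\W_K$. Set
\[
J_C(\eta)=p\sw(\eta_C)-\sum_\omega\sw(\omega\eta_C),
\]
where $\omega$ ranges over the characters of $C=\Gal(K/K_C)$.

\begin{stmt}{Lemma 1}
If $\eta^p=1$, then $\sw\big((\Ind_{K/L}\eta)^{(p)}\big)=w_{K/L}+\sum_CJ_C(\eta)$.
\end{stmt}

\begin{proof}
We show that
\[
(\Ind_{K/L}\eta)^{(p)}=\Ind_{K/L}1+\sum_C\Ind_{K_C/L}\Big(p\,\eta_C-\sum_\omega\omega\eta_C\Big).
\]
On $\W_K$, both characters are constant, with value $|V|$. If the image of $g\in\W_L$ in $V$ generates $C$, only the term of index $C$ contributes on the right. Both sides then take the value $p\sum_x\eta(xg^px^{-1})$, with $x$ ranging over $\W_L/\W_{K_C}$. This proves the identity. Induction from $K_C$ to $L$ preserves the Swan exponent in virtual dimension zero, and the lemma follows.
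\end{proof}

Fix a primitive $p$-th root of unity $\zeta\in\mathbb C$. For an element $f$ of a local field of characteristic $p$, let $[f]$ be the Artin--Schreier character $g\mapsto\zeta^{g(y)-y}$, where $y^p-y=f$. We have $[f+f']=[f][f']$ and $[f^p]=[f]$. If $f$ is integral, $[f]$ is unramified. If $f$ has a pole of order $j$ prime to $p$, then $\sw[f]=j$. Since corestriction corresponds to the trace, $[f]_C=[\Tr_{K/K_C}f]$ for $f\in K$.

If $C=\FF_pv$, we put $S=z/v$ and $X=S^p-S$. Then $K_C=\Bbbk((X^{-1}))$, and the characters $\omega$ are the $[iX]$, $i\in\FF_p$. Hence:

\begin{stmt}{Lemma 2}
Suppose that $\eta_C=[bX+b']$, with $b,b'\in\Bbbk$. Then
\[
J_C(\eta)=\begin{cases}1-p&\text{if }b=0,\\ 1&\text{if }b\in\FF_p^\times,\\ 0&\text{if }b\notin\FF_p.\end{cases}
\]
\end{stmt}

\sub{6.3}
Let $q=p$ be odd. Put $Q=p^p$ and $j=(Q-1)/(p-1)=1+p+\dots+p^{p-1}$. Let $\phi$ denote the map $x\mapsto x^p$.

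On the $p$-dimensional $\FF_p$-space $\FF_Q$, the operator $\phi-1$ is nilpotent with kernel $\FF_p$. The equation $(\phi-1)^{p-2}y=1$ therefore has $p^{p-2}\ge3$ solutions in $\FF_Q$. Choose two of them, $y_1\ne y_2$. They are not proportional over $\FF_p$, so $y_1^{p-1}\ne y_2^{p-1}$. Set
\[
V_i=\{v\in\overline\FF_p: v^Q=y_i^{p-1}v\},\qquad V=V_1\oplus V_2 .
\]
The $V_i$ are one-dimensional eigenspaces of the $\FF_Q$-linear map $v\mapsto v^Q$, for distinct eigenvalues. A non-zero element $v$ of $\overline\FF_p$ lies in $V_i$ if and only if $v^j\in\FF_p^\times y_i$. Take any finite field $\Bbbk$ containing $V$.

\begin{stmt}{Lemma}
If $\eta=[z^j]$ and $\rho=\Ind_{K/L}\eta$, then $\sw(\rho^{(p)})=\sw(\rho)+j$.
\end{stmt}

\begin{proof}
For $0\le k\le p$, the sum $\sum_{i\in\FF_p}i^k$ is $-1$ if $k=p-1$, and is zero otherwise. Also $1+\phi+\dots+\phi^{p-1}=(\phi-1)^{p-1}$. So, for $C=\FF_pv$,
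\[
\Tr_{K/K_C}(z^j)=v^j\sum_{i\in\FF_p}\prod_{l=0}^{p-1}\big(S^{p^l}+i\big)=-v^j\sum_{l=0}^{p-1}S^{p^l}=-v^j\,(\phi-1)^{p-2}(X).
\]
Since $[y\,\phi^l(X)]=[\phi^{-l}(y)X]$ for $y\in\Bbbk$, we get $\eta_C=[bX]$, where
\[
b=-(\phi^{-1}-1)^{p-2}(v^j)=\phi^{2-p}(\phi-1)^{p-2}(v^j).
\]
If $v$ lies in $V_1$ or $V_2$, then $b\in\FF_p^\times$. Conversely, suppose $b\in\FF_p$. Then $(\phi-1)^p(v^j)=0$, that is, $v^j\in\FF_Q$. It follows that $v^{Q-1}\in\FF_Q$, so $v$ is an eigenvector of $v\mapsto v^Q$ on $V$ and lies in $V_1\cup V_2$.

By 6.2 Lemma 2, $J_C(\eta)=1$ for the $2j$ subgroups $C$ contained in $V_1$ or $V_2$, and $J_C(\eta)=0$ for the others. Thus $\sw(\rho^{(p)})=w_{K/L}+2j$, whereas $\sw(\rho)=w_{K/L}+j$.
\end{proof}

For $p=3$, this representation has dimension $729$, with $\sw(\rho)=741$ and $\sw(\rho^{(3)})=754$.

\sub{6.4}
Now let $q\ge p^2$, with $p$ arbitrary. Let $P\in\GL_p(\mathbb C)$ be the matrix of a cyclic permutation of order $p$. Let $\varGamma$ be the set of matrices $g=\operatorname{diag}(d_1,\dots,d_p)P^i$, $i\in\FF_p$, such that
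\[
d_1^{\,q/p}=\dots=d_p^{\,q/p}=\zeta^l\ \text{ for some }l\in\FF_p,\qquad (d_1\cdots d_p)^{q/p^2}=\zeta^i .
\]
This is a finite $p$-group, and $g\mapsto(l,i)$ is a homomorphism $\varGamma\to\FF_p^2$. It is surjective: the first condition makes $(d_1\cdots d_p)^{q/p^2}$ a power of $\zeta$, and we can adjust this power at will by multiplying $d_1$ by a $(q/p)$-th root of unity.

If $i\ne0$, then $g^p$ is the scalar $d_1\cdots d_p$. Hence $\tr(g^{q/p})$ is $p\zeta^l$ if $i=0$, and $p\zeta^i$ otherwise. This function factors through $\FF_p^2$, and its mean value is $-1$.

Let $K_0=\FF_{p^2}((z^{-1}))$. The characters $\eta_c=[cz^{2p-1}]$, $c\in\FF_{p^2}$, form a group of order $p^2$, and so define a surjection of the absolute Galois group of $K_0$ onto $\FF_p^2$. This lifts to a continuous homomorphism into $\varGamma$, because that Galois group has $p$-cohomological dimension at most one (\cite{S2} I 3.4, II 2.2). We obtain a representation $\tau$ of $\W_{K_0}$, of dimension $p$, such that
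\[
\tau^{(q/p)}=\sum_cn_c\,\eta_c,\qquad n_c\in\mathbb Z,\quad n_0=-1,\quad\sum_cn_c=p .
\]
Take $\Bbbk\supset\FF_{p^2}$ and $V=\Bbbk$. Restrict $\tau$ and the $\eta_c$ to $\W_K$; this does not change their Swan exponents.

\begin{stmt}{Lemma}
If $\Bbbk$ is sufficiently large, then $\rho=\Ind_{K/L}\tau$ satisfies $\sw(\rho^{(q)})>\sw(\rho)$.
\end{stmt}

\begin{proof}
The characters of $\rho^{(q/p)}$ and $\Ind_{K/L}(\tau^{(q/p)})$ agree on $\W_K$, and this group contains all $p$-th powers of elements of $\W_L$. So $\rho^{(q)}=\sum_cn_c(\Ind_{K/L}\eta_c)^{(p)}$, and 6.2 Lemma 1 gives
\[
\sw(\rho^{(q)})-\sw(\rho)=-\sw(\tau)+\sum_cn_c\sum_CJ_C(\eta_c).
\]
There are $(|\Bbbk|-1)/(p-1)$ subgroups $C$, so the term $c=0$ contributes $|\Bbbk|-1$. For $C=\FF_pv$, we have
\[
\Tr_{K/K_C}(S^{2p-1})=\sum_{i\in\FF_p}(X+S+i)(S+i)^{p-1}\in-X+\FF_p .
\]
Thus 6.2 Lemma 2 applies to $\eta_c$, with $b=-cv^{2p-1}$. If $c\ne0$, at most $(2p-1)(p-1)$ non-zero elements $v$ give $b\in\FF_p$. The terms $c\ne0$ are therefore bounded independently of $\Bbbk$, and so is $\sw(\tau)$.
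\end{proof}

\sub{6.5}
We complete the proof of 6.1 Proposition. We have a local field $L$ of characteristic $p$, and a Galois representation $\rho$ over $L$ with $\sw(\rho^{(q)})>\sw(\rho)$. After an unramified extension, we may assume that the residue field $\Bbbk$ of $L$ contains that of $F$.

If $F$ has characteristic $p$, then $L$ is isomorphic to an unramified extension $T$ of $F$. Otherwise, choose an integer $k\ge1$ such that $\rho$ is trivial on $\R_L(k)$, and a finite tame extension $T/F$ with residue field $\Bbbk$ and $\ups_T(p)\ge k$. The rings $\mathfrak o_T/\mathfrak p_T^k$ and $\mathfrak o_L/\mathfrak p_L^k$ are then isomorphic. By Deligne's theorem \cite{D}, the absolute Galois groups of $T$ and $L$, taken modulo $\R_T(k)$ and $\R_L(k)$, are isomorphic in a way that respects the upper numbering.

In either case, we get a representation $\rho_T$ of $\W_T$ with $\sw(\rho_T^{(q)})>\sw(\rho_T)$. The restriction of $\Ind_{T/F}\rho_T$ to $\PP_F$ is a sum of $\W_F$-conjugates of $\rho_T\,|\,\PP_F$, so it satisfies the same strict inequality. This proves the proposition, and with it Theorem 4. \qed

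\sub{6.6}
We end by placing the results among those already in the literature. The indicators of 4.1 appear in the proof of the weaker bound in \cite{HO}, where each ramification group is treated separately. As Henniart and Oi remark, that argument applies to any filtration, whereas their conjecture must depend on finer properties of the ramification filtration. The theorem of 3.1 is such a property. They also found that, for purely wild $\sigma$ of dimension two, equality requires $\sigma$ to be symplectic, and gave an example in which it occurs. Theorem 2 accounts for both observations.

Mieda \cite{M} used Kloosterman sheaves to show that $\sw(\wedge^2\rho)=\frac n2-1$ when $\rho$ is irreducible of even dimension $n$ and $\sw(\rho)=1$. For $p=2$ and $\rho$ symplectic, the corollary to Theorem 3 extends this to every Swan exponent prime to $n$.

Taking $u=a$ in 3.1 Theorem shows that $\sigma(G^x)$ consists of scalars for $x>\vs_\sigma-a/n$, for every purely wild $\sigma$ of dimension $n>1$. In the Carayol case, this bound is the exact position of the last jump, by \cite{BH2} 3.5 Theorem (see also \cite{JM}). That identity was the model for the arguments of sections 2 and 3.

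\end{document}
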